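\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true, linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\NTP}{NTP}
\DeclareMathOperator{\TP}{TP}
\DeclareMathOperator{\SOP}{SOP}
\DeclareMathOperator{\NSOP}{NSOP}
\newcommand{\F}{\mathbb{F}_p}
\newcommand{\A}{\mathcal{A}}

\title[Mekler's construction without indiscernibles]{Mekler's construction and generalized stability without indiscernibles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chernikov and Hempel proved that a nice graph is $k$-dependent, or $\NTP_2$, exactly when its Mekler group is. We give a short self-contained proof, which uses neither the classification of the elements of a Mekler group nor indiscernibles of any kind. An observation about matrices of finite rank provides a generating set of a saturated model on which every formula reduces to the graph. Both results then follow from the definitions by diagonalizing over the group terms.
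\end{abstract}

\maketitle

\section{Introduction}

Mekler \cite{Mek} attached to every nice graph $C$ a group $G(C)$, nilpotent of class $2$ and of odd prime exponent, which interprets $C$ and is stable exactly when $C$ is. The construction also preserves simplicity \cite{Bau}. Chernikov and Hempel \cite{CH} established the same for $k$-dependence and for $\NTP_2$, two classes introduced by Shelah \cite{Sh14,Sh80}, and deduced that the $k$-dependence hierarchy is strict among pure groups. Further tree properties were treated by Ahn \cite{Ahn} and by Ahn and Kim \cite{AK}. Boissonneau, Papadopoulos and Touchard \cite{BPT} transferred all dividing lines given by a collapse of generalized indiscernibles, by means of a relative quantifier elimination, and gave a faster second proof under a mild extra hypothesis.

The known proofs for $k$-dependence and $\NTP_2$ have two layers. The first is the structure theory in \cite[Section A.3]{Hod}, which sorts the non-central elements into four types according to their centralizers and builds transversals from them. The second extracts and compares indiscernibles, indexed by random hypergraphs or by arrays. (For $k=1$ there is also an absoluteness argument in \cite{CH}, resting on Mekler's count of types.)

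The purpose of this note is to prove the results of Chernikov and Hempel (Theorems \ref{thm: kdep} and \ref{thm: ntp2}) with neither layer. We use only linear algebra and general facts on saturated models and interpretations. There are three points.

First, we saturate the group \emph{together with its coordinates}. Modulo the center, an element is then a function on the graph, and a relation between commutators is a matrix of finite rank supported on the edges. Such a matrix has finitely many distinct rows, and the absence of squares determines its form at once (Lemma \ref{lem: rows}). This takes the place of the structure theory. Second, we show that on a suitable generating set every formula of the group agrees with a formula of a structure interpretable in the graph (Proposition \ref{prop: reduction}). Third, each element of the group is the value of one of countably many terms. If the graph is tame, then each term fails to realize some pattern, and placing these patterns on disjoint sets of indices gives a pattern that no element realizes. This takes the place of the indiscernibles.

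Several ingredients are adapted from earlier work. The passage to an alternating bilinear map is classical, and is used for Mekler groups in \cite{Bau,BPT}. Our frames are a coordinate version of transversals, and Lemma \ref{lem: structure} is a form of the structure theorem \cite[Theorem A.3.14, Corollary A.3.15]{Hod}, with a different proof. Type-definability of transversals, the lifting of partial maps to automorphisms, and the use of the pigeonhole principle to fix a term all appear in \cite{CH}; compare Proposition 2.18 and Lemma 2.14 there with our Lemmas \ref{lem: typedef} and \ref{lem: formulas}. Proposition \ref{prop: reduction} is close in spirit to the relative quantifier elimination of \cite{BPT} and to Walsberg's trace definability (see \cite{Wal}). The diagonalization is the usual proof of the Baire category theorem. None of these works is needed to follow the proofs of the two theorems.

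Section \ref{sec: prelim} describes the construction in coordinates, and Section \ref{sec: reduction} proves the reduction to the graph. We treat $k$-dependence in Section \ref{sec: kdep} and $\NTP_2$ in Section \ref{sec: ntp2}, where we also note that the method applies to $\NSOP_n$ and to $\NSOP$.

\section{Preliminaries: Mekler's construction in coordinates}\label{sec: prelim}

Throughout, $p$ is an odd prime. Graphs are undirected and have no loops, and $N(c)$ is the set of neighbors of a vertex $c$. Variables may be finite tuples. We call a structure $k$-dependent or $\NTP_2$ when its theory is. Both properties pass to structures interpretable with parameters.

\begin{defn}
A graph is \emph{nice} if it has at least two vertices, contains no triangle and no square (cycle of length four), and for all vertices $a\neq b$ some neighbor of $a$ is neither equal nor adjacent to $b$.

For any graph $D$, the group $G(D)$ is presented, in the variety of groups of class at most $2$ and exponent $p$, by the vertices of $D$ and the relations $[a,b]=1$ for adjacent $a,b$.
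\end{defn}

Note that in a graph without squares, two distinct vertices have at most one common neighbor.

If $V$ is a vector space of functions $D\to\F$, we regard the elements of $\Lambda^2V$ as antisymmetric functions on $D\times D$, through the linear embedding given by
\[
(u\wedge v)(x,y)=u(x)v(y)-u(y)v(x).
\]
We identify a vertex with its characteristic function, so that $D$ is a basis of the space $V(D)$ of finitely supported functions. Let $W(D)$ be the quotient of $\Lambda^2V(D)$ by the span of the $a\wedge b$ with $a,b$ adjacent, and let $\beta(u,v)$ be the class of $u\wedge v$. Thus, for each $n$,
\begin{equation}\label{eq: kernel}
\sum_{i<n}\beta(u_i,v_i)=0\iff \sum_{i<n}u_i\wedge v_i\ \text{ vanishes on all non-adjacent pairs.}
\end{equation}
The operation
\begin{equation}\label{eq: product}
(v,w)\cdot(v',w')=\bigl(v+v',\ w+w'+\tfrac12\beta(v,v')\bigr)
\end{equation}
makes $V(D)\times W(D)$ a group of exponent $p$, in which the commutator of $(v,w)$ and $(v',w')$ is the central element $(0,\beta(v,v'))$. This group is $G(D)$, via $a\mapsto(a,0)$. Indeed, after ordering $D$, every element of $G(D)$ can be written as $\prod_a a^{r_a}\prod[a,b]^{s_{ab}}$, where the second product is over non-adjacent $a<b$ and the exponents lie in $\F$, almost all zero. These words map bijectively onto $V(D)\times W(D)$.

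The next lemma is due to Mekler, and gives the easy direction of both theorems.

\begin{lemma}\label{lem: interpret}
A nice graph $C$ is interpretable in $G(C)$.
\end{lemma}

\begin{proof}
The centralizer of $(v,w)$ is $v^\perp\times W(C)$, where $v^\perp=\{u:\beta(u,v)=0\}$. If $v$ is a non-zero multiple of a vertex $c$, then $v^\perp$ is spanned by $\{c\}\cup N(c)$. By niceness this subspace is proper, it determines $c$, and $c$ has two distinct neighbors. These are not adjacent, so the centralizer is non-abelian.

Suppose instead that the support of $v$ contains two vertices $a\neq b$. By \eqref{eq: kernel}, if $u\in v^\perp$ and $u(a)=u(b)=0$, then $u$ is supported on common neighbors of $a$ and $b$. If $a,b$ are adjacent, there is no common neighbor. If they are not, there is at most one, and $(u(a),u(b))$ is a multiple of $(v(a),v(b))$ for every $u\in v^\perp$. In both cases $\dim v^\perp\le 2$. As $v\in v^\perp$, the centralizer is abelian.

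So the vertices correspond to the non-central elements with non-abelian centralizer, modulo equality of centralizers, and distinct vertices are adjacent exactly when their representatives commute.
\end{proof}

The other direction rests on the following observation.

\begin{lemma}\label{lem: rows}
Let $\Gamma$ be a graph without squares, and let $V$ be a space of functions $\Gamma\to\F$ containing all the finitely supported ones. For $c\in\Gamma$, let $V_c$ consist of the elements of $V$ supported in $N(c)$. Then $\eta\in\Lambda^2V$ vanishes on all non-adjacent pairs if and only if $\eta\in\sum_{c\in \Gamma} c\wedge V_c$.
\end{lemma}

\begin{proof}
The implication from right to left is clear. Suppose that $\eta=\sum_{i<n}u_i\wedge v_i$ vanishes on all non-adjacent pairs. Each row $\eta_c=\eta(c,\cdot)$ lies in the span of the $u_i$ and $v_i$, and is supported in $N(c)$. Hence $\eta_c\in V_c$, and there are only finitely many distinct rows. In particular, the set $S$ of those $c$ whose row is shared by no other vertex is finite.

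If $x,y\notin S$, then $\eta(x,y)=0$. Otherwise, choose $x'\neq x$ and $y'\neq y$ with $\eta_{x'}=\eta_x$ and $\eta_{y'}=\eta_y$. By antisymmetry,
\[
\eta(x,y)=\eta(x',y)=\eta(x',y')=\eta(x,y')\neq0,
\]
so $x,y,x',y'$ is a square.

The value of $\sum_{c\in S}c\wedge\eta_c$ at $(x,y)$ is $(1_S(x)+1_S(y))\,\eta(x,y)$. Therefore $\eta-\sum_{c\in S}c\wedge\eta_c$ is supported on the adjacent pairs in $S\times S$. It is thus a linear combination of elements $a\wedge b$ with $b\in N(a)$, and these lie in $a\wedge V_a$.
\end{proof}

\section{Reduction to the graph}\label{sec: reduction}

Let $C$ be an infinite nice graph. Consider the three-sorted structure $(C,V(C),W(C))$ with the edge relation, the two additions, the map $\beta$, the inclusion of $C$ in $V(C)$, and the relations $v(c)=r$ for $r\in\F$. Let $(\Gamma,V,W)$ be a saturated elementary extension, of uncountable cardinality $\kappa$. To stay within ZFC, take a special extension with $\kappa$ of uncountable cofinality \cite[Section 10.4]{Hod}. We use only three standard properties, valid in either case:
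\begin{itemize}
\item the structure is $\aleph_1$-saturated;
\item it realizes every consistent partial type in $\kappa$ variables over a finite set;
\item finite tuples with the same type in the graph $\Gamma$ are conjugate under an automorphism of this graph.
\end{itemize}

By elementarity, $V$ is a space of functions on $\Gamma$ as in Lemma \ref{lem: rows}, and \eqref{eq: kernel} still holds. The set $G=V\times W$ with the product \eqref{eq: product} is an $\aleph_1$-saturated model of $\Th(G(C))$. We regard $V$ and $W$ as the subsets $V\times\{0\}$ and $\{0\}\times W$ of $G$. Let $V_0$ be the span of $\Gamma$, let $V_1=V_0+\sum_cV_c$, and let $W_0$ be the span of the values of $\beta$.

\begin{defn}
A \emph{frame} is a set $X=\Gamma\cup L\cup I\cup B$, where
\begin{itemize}
\item $L=\bigcup_{c\in\Gamma}L_c$, and $L_c$ is a basis of $V_c$ modulo $V_c\cap V_0$;
\item $I$ is a basis of $V$ modulo $V_1$;
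\item $B$ is a basis of $W$ modulo $W_0$.
\end{itemize}
We call $\Gamma,L,I,B$ the \emph{parts} of $X$, and the elements of $L$ \emph{leaves}. A leaf $x$ has infinite support, so it lies in $V_c$ for a unique $c$, its \emph{handle} $h(x)$. For $c\in\Gamma$ we put $h(c)=c$.

We make $X$ a graph by keeping the edges of $\Gamma$, joining each leaf to its handle, and joining each element of $B$ to all other elements of $X$.
\end{defn}

\begin{lemma}\label{lem: structure}
In any frame $X$, the leaves are linearly independent modulo $V_0$, and the inclusion of $X$ in $G$ extends to an isomorphism $G(X)\to G$.
\end{lemma}

\begin{proof}
Suppose that a finite sum $\sum_c v_c$, with $v_c\in V_c$, has finite support. Distinct neighborhoods meet in at most one point, so each $v_c$ has finite support. This gives the first claim. It follows that $D=\Gamma\cup L\cup I$ is a basis of $V$.

The set $N(c)\cup L_c$ is a basis of $V_c$. So by \eqref{eq: kernel} and Lemma \ref{lem: rows}, the kernel of the map $\Lambda^2V\to W_0$ induced by $\beta$ is spanned by the $a\wedge b$ with $a,b$ adjacent in $D$. Hence the subgroup $V\times W_0$ is $G(D)$. Now $G$ is the direct product of this subgroup and the elementary abelian group with basis $B$, and this product is $G(X)$.
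\end{proof}

The \emph{shape} of a finite tuple in a frame records the part containing each entry, and which entries are equal. There are finitely many shapes of each length.

\begin{lemma}\label{lem: typedef}
\begin{enumerate}
\item The tuples which occur with a given shape in some frame form a set that is type-definable over $\emptyset$ in $(\Gamma,V,W)$.
\item In any frame, $|L_c|$ is $0$ if $c$ has finite degree, and $\kappa$ otherwise. Each of $|I|$ and $|B|$ is finite or equal to $\kappa=|\Gamma|$, and does not depend on the frame.
\end{enumerate}
\end{lemma}

\begin{proof}
Each of $V_0,V_1,W_0$ is additively generated by an $\emptyset$-definable set, and so is a countable union of $\emptyset$-definable sets. Linear independence modulo any of them is therefore expressed by a partial type.

(1) By Lemma \ref{lem: structure} and extension of bases, distinct elements lie in prescribed parts of a common frame exactly when the following hold. Those meant for $\Gamma$ are vertices. Those meant for $L$ lie in $\bigcup_cV_c$ and are independent modulo $V_0$. Those meant for $I$ lie in $V$ and are independent modulo $V_1$. Those meant for $B$ lie in $W$ and are independent modulo $W_0$.

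(2) If $N(c)$ is finite, then $V_c\subseteq V_0$. Otherwise, the type of $\kappa$ elements of $V_c$ independent modulo $V_0$ is finitely satisfied by characteristic functions of large disjoint finite subsets of $N(c)$, and so is realized. The cardinals $|I|$ and $|B|$ are the dimensions of $V/V_1$ and $W/W_0$. If either is infinite, then it is $\kappa$, again by realizing a type in $\kappa$ variables. Likewise $|\Gamma|=\kappa$.
\end{proof}

For a tuple $a$ in a frame, let $h(a)$ list the handles of its entries in $\Gamma\cup L$.

\begin{lemma}\label{lem: formulas}
For every group formula $\varphi(x)$ and every shape, there is a graph formula $\gamma$ such that for all tuples $a$ of this shape in a frame,
\[
G\models\varphi(a)\iff\Gamma\models\gamma(h(a)).
\]
\end{lemma}

\begin{proof}
Let $a$ and $a'$ have the given shape in frames $X$ and $X'$, and suppose that $h(a)$ and $h(a')$ have the same type in $\Gamma$. Choose an automorphism $\sigma$ of $\Gamma$ taking $h(a)$ to $h(a')$. It preserves degrees. So by Lemma \ref{lem: typedef}(2) it extends to a bijection $X\to X'$ which takes $a$ to $a'$, each $L_c$ onto $L'_{\sigma(c)}$, $I$ onto $I'$, and $B$ onto $B'$. This is an isomorphism of graphs, and by Lemma \ref{lem: structure} it extends to an automorphism of $G$. Thus $\varphi(a)$ and $\varphi(a')$ are equivalent.

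Now let $a$ range over all tuples of the given shape, in all frames. The graph types of $h(a)$ with $G\models\varphi(a)$, and those with $G\models\neg\varphi(a)$, form two disjoint sets. Both are closed in the Stone space, by Lemma \ref{lem: typedef}(1), the definability of $h$, and saturation. Hence a formula $\gamma$ separates them.
\end{proof}

The remaining sections use only the following summary.

\begin{prop}\label{prop: reduction}
Let $C$ be an infinite nice graph. There are an $\aleph_1$-saturated model $G$ of $\Th(G(C))$, a structure $\A$ interpretable in a model of $\Th(C)$, and a set $X$ contained in both, with the following properties.
\begin{enumerate}
\item The set $X$ generates $G$.
\item For every group formula $\varphi(x)$ there is a formula $\varphi^*(x)$ of $\A$ such that $G\models\varphi(a)\iff\A\models\varphi^*(a)$ for all tuples $a$ from $X$.
\item If a formula of $\A$ holds for all tuples from $X$, then it holds for all tuples from some definable set containing $X$.
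\end{enumerate}
\end{prop}

\begin{proof}
Let $X$ be a frame, so that (1) holds by Lemma \ref{lem: structure}. For each $c\in\Gamma$ of finite degree, add to $X$ a set of $\kappa$ dummy leaves with handle $c$. Let $\A$ be the resulting set, with predicates for the four parts, the edge relation of $\Gamma$, and the handle map. By Lemma \ref{lem: typedef}(2), $\A$ is isomorphic to
\[
\Gamma\sqcup(\Gamma\times\Gamma)\sqcup \tilde I\sqcup \tilde B,
\]
where the handle map on leaves is the first projection, and each of $\tilde I,\tilde B$ is a finite set or a copy of the underlying set of $\Gamma$. So $\A$ is interpretable in $\Gamma$, and in particular it is $\aleph_1$-saturated.

Shapes and handles are definable in $\A$, so (2) follows from Lemma \ref{lem: formulas} by taking a disjunction over the shapes. Finally, let $A_m$ be obtained from $\A$ by removing the leaves whose handle has degree less than $m$ in $\Gamma$. These definable sets decrease and have intersection $X$, so (3) follows by saturation.
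\end{proof}

\section{Preservation of $k$-dependence}\label{sec: kdep}

\begin{defn}
Let $k\geq1$. Given a formula $\varphi(x;y_1,\dots,y_k)$ and sequences $(a_{l,i})_{i\in J}$ for $1\le l\le k$, we say that $b$ \emph{cuts out} the set
\[
\{(i_1,\dots,i_k)\in J^k:\ \models\varphi(b;a_{1,i_1},\dots,a_{k,i_k})\}.
\]
A theory is \emph{$k$-dependent} if in none of its models are there such a formula and sequences, with $J$ countably infinite, for which every subset of $J^k$ is cut out. The case $k=1$ is NIP.
\end{defn}

\begin{theorem}[Chernikov and Hempel]\label{thm: kdep}
Let $C$ be a nice graph and $k\geq 1$. Then $G(C)$ is $k$-dependent if and only if $C$ is.
\end{theorem}

\begin{proof}
One direction follows from Lemma \ref{lem: interpret}. For the other, let $C$ be $k$-dependent. If $C$ is finite then so is $G(C)$, so assume that $C$ is infinite. Take $G,\A,X$ from Proposition \ref{prop: reduction}. Then $\A$ is $k$-dependent.

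Suppose that $\varphi(x;y_1,\dots,y_k)$ witnesses the failure of $k$-dependence in $G$. By compactness and saturation, there are sequences $(a_{l,i})_{i<\omega_1}$ in $G$ such that, for every finite $J\subseteq\omega_1$, all subsets of $J^k$ are cut out. There are only countably many terms, and $X$ generates $G$. So, passing to an infinite subsequence for each $l$ and reindexing, we may assume that
\[
a_{l,i}=t_l(d_{l,i})\qquad(i<\omega),
\]
where $t_l$ is a tuple of terms and the $d_{l,i}$ are tuples from $X$. By saturation, every subset of $\omega^k$ is cut out in $G$.

List all $|x|$-tuples of terms as $s_n(z_n)$, $n<\omega$, and partition $\omega$ into infinite sets $J_n$, $n<\omega$. Put
\[
\psi_n(z_n;u_1,\dots,u_k)=\varphi\bigl(s_n(z_n);t_1(u_1),\dots,t_k(u_k)\bigr).
\]
As $\A$ is $k$-dependent, some $S_n\subseteq J_n^k$ is cut out by no tuple of $\A$, with respect to $\psi_n^*$ and the sequences $(d_{l,i})_{i\in J_n}$. Let $b$ in $G$ cut out $\bigcup_nS_n$. Then $b=s_n(e)$ for some $n$ and some tuple $e$ from $X$. By Proposition \ref{prop: reduction}(2), $e$ cuts out $S_n$ with respect to $\psi^*_n$, a contradiction.
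\end{proof}

The application in \cite[Corollary 4.8]{CH} follows as it does there.

\begin{cor}
For each $k\geq2$, some pure group with a simple theory is $k$-dependent but not $(k-1)$-dependent.
\end{cor}

\begin{proof}
The random $k$-uniform hypergraph is simple, and is $k$-dependent but not $(k-1)$-dependent \cite{CPT}. Like every structure in a finite relational language, it is bi-interpretable with a nice graph $C$ \cite[Theorem 5.5.1, Exercise 5.5.9]{Hod}. Apply Theorem \ref{thm: kdep} to $C$, for $k$ and for $k-1$. The group $G(C)$ has a simple theory because $C$ does \cite{Bau}.
\end{proof}

\section{Preservation of $\NTP_2$}\label{sec: ntp2}

\begin{defn}
A formula $\varphi(x,y)$ has $\TP_2$ if, for some $q<\omega$, some model contains an array $(a_{i,j})_{i,j<\omega}$ such that every \emph{row} $\{\varphi(x,a_{i,j}):j<\omega\}$ is $q$-inconsistent and every \emph{path} $\{\varphi(x,a_{i,f(i)}):i<\omega\}$, for $f\colon\omega\to\omega$, is consistent. A theory in which no formula has $\TP_2$ is called $\NTP_2$.
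\end{defn}

The argument is the same as before, except that the inconsistency of the rows must also be carried over to $\A$.

\begin{theorem}[Chernikov and Hempel]\label{thm: ntp2}
Let $C$ be a nice graph. Then $G(C)$ is $\NTP_2$ if and only if $C$ is.
\end{theorem}

\begin{proof}
Again one direction follows from Lemma \ref{lem: interpret}, and for the other we may assume that $C$ is infinite and $\NTP_2$. Take $G,\A,X$ from Proposition \ref{prop: reduction}. Then $\A$ is $\NTP_2$.

Suppose that $\varphi(x,y)$ has $\TP_2$ in $G$. By compactness and saturation, $G$ contains an $\omega_1\times\omega_1$ array with $q$-inconsistent rows and consistent paths. Apply the pigeonhole principle within each row, and then to the set of rows. We obtain such an array of the form
\[
a_{i,j}=t(d_{i,j})\qquad(i,j<\omega),
\]
where $t$ is a single tuple of terms and the $d_{i,j}$ are tuples from $X$. Choose $s_n(z_n)$ and $J_n$ as in the proof of Theorem \ref{thm: kdep}, and put
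\[
\psi_n(z_n,u)=\varphi(s_n(z_n),t(u)),\qquad
\theta(u_1,\dots,u_q)=\neg\exists x\bigwedge_{l=1}^q\varphi(x,t(u_l)).
\]
Fix $n$. By Proposition \ref{prop: reduction}(2), the formula
\[
\theta^*(u_1,\dots,u_q)\rightarrow\neg\bigwedge_{l=1}^q\psi_n^*(z_n,u_l)
\]
holds for all tuples from $X$. By (3), it holds for all tuples from some definable set $Y_n\supseteq X$. Let $\rho_n(z_n,u)$ say that $\psi^*_n(z_n,u)$ holds and that all entries of $z_n$ lie in $Y_n$. Since $\theta^*(d_{i,j_1},\dots,d_{i,j_q})$ holds whenever $j_1,\dots,j_q$ are distinct, each row $\{\rho_n(z_n,d_{i,j}):j<\omega\}$ is $q$-inconsistent. As $\A$ is $\NTP_2$, there is therefore some $f_n\colon J_n\to\omega$ for which
\begin{equation}\label{eq: path}
\{\rho_n(z_n,d_{i,f_n(i)}):i\in J_n\}
\end{equation}
is inconsistent.

Let $f=\bigcup_nf_n$, and let $b$ in $G$ realize $\{\varphi(x,a_{i,f(i)}):i<\omega\}$. Then $b=s_n(e)$ for some $n$ and some tuple $e$ from $X$. By Proposition \ref{prop: reduction}(2), $e$ realizes \eqref{eq: path}, a contradiction.
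\end{proof}

\begin{remark}
A theory is \emph{strong} if it has no array as above even when $\varphi$ and $q$ may depend on the row. The same proof shows that strongness is preserved, as stated in \cite[Remark 5.7]{CH}. Start with $\omega$ rows of length $\omega_1$, apply the pigeonhole principle only within the rows, and let $t,\psi_n,\theta,Y_n$ and $\rho_n$ depend on the row.
\end{remark}

We close with a further consequence of Proposition \ref{prop: reduction}, which we have not seen recorded. For $n\geq3$, a theory has $\SOP_n$ if some definable binary relation $R$ on tuples has no cycle of length $n$ but has an infinite chain, that is, a sequence with $R(a_i,a_j)$ for all $i<j$. It has $\SOP$ if some definable strict partial order on tuples has an infinite chain.

\begin{prop}
Let $C$ be a nice graph and $n\geq3$. Then $G(C)$ has $\SOP_n$ if and only if $C$ does, and likewise for $\SOP$.
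\end{prop}

\begin{proof}
Both properties pass from a structure to any structure interpreting it. By Lemma \ref{lem: interpret}, it is thus enough to transfer them from $G$ to $\A$, for infinite $C$. Let $\varphi(x,y)$ witness $\SOP_n$ in $G$. A chain of length $\omega_1$ has an infinite subchain $(t(d_i))_{i<\omega}$, with $t$ a fixed tuple of terms and the $d_i$ from $X$. Put $\psi(u,v)=\varphi(t(u),t(v))$. Then $(d_i)_{i<\omega}$ is a chain for $\psi^*$, and $\psi^*$ has no cycle of length $n$ among tuples from $X$. By Proposition \ref{prop: reduction}(3), it has none among tuples from some definable $Y\supseteq X$. Its restriction to $Y$ witnesses $\SOP_n$ in $\A$. For $\SOP$, replace the absence of cycles by irreflexivity and transitivity.
\end{proof}

\end{document}
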